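\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\bC}{\mathbb C}
\newcommand{\bG}{\mathbb G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
\newcommand{\LSR}{\mathbf{LSR}}
\newcommand{\EGF}{\mathbf{EGF}}
\DeclareMathOperator{\sz}{sz}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{Estimating a permuted isotonic matrix\\ under an arbitrary design in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
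\maketitle

\begin{abstract}
We observe $N$ noisy entries of an $n\times d$ matrix whose columns are nondecreasing along an unknown ordering of the rows. The observed positions are arbitrary: they are either fixed or drawn from an unknown distribution. Efficient estimators with the optimal rate were known for uniform sampling, whereas the best efficient guarantee for a general design was of order $\sqrt{(n+d)/N}$. We give a polynomial-time estimator whose prediction risk matches the minimax rate $n/N+(d/N)^{2/3}$ up to a factor $N^{o(1)}$. It applies when the noise variance is constant, known, or estimable from duplicate observations. As a consequence, when each sampled pair plays twice, the distribution-free minimax rate in the strongly stochastically transitive model is $(n/N)^{2/3}$ up to such a factor, and it is attained in polynomial time. The procedure locates the squared residual with polynomials in the eigenvectors of the design graph. It relies on a partition of any graph into pieces of polylogarithmic threshold rank.
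\end{abstract}

\section{Introduction}

Permutation-based models are a standard nonparametric tool for ranking workers in crowdsourcing, players in a tournament, or submissions graded by miscalibrated reviewers. Suppose for instance that $M_{ij}$ is the mean score of expert $i$ on question $j$. The isotonic model of Flammarion, Mao and Rigollet \cite{FMR} only postulates that the experts can be ordered so that a better expert does at least as well on every question. It contains the strongly stochastically transitive (SST) model for tournaments \cite{SBGW}, and hence the Bradley--Terry and noisy sorting models.

In these models, least squares requires a search over permutations, and much work has been devoted to efficient alternatives \cite{FMR,MPW,LM,PCV1,PCV2}; see \cite{CV} for a survey. These works assume that the matrix is fully observed or sampled uniformly at random. Real designs are rarely of this kind. Players meet opponents of their own level, and workers choose their tasks. General comparison graphs can be handled in the Bradley--Terry model \cite{HLX,YM}, where the log-likelihood is concave. In the isotonic model it was, to our knowledge, unknown whether any efficient estimator keeps the optimal rate without uniform sampling.

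We show that one does, up to a subpolynomial factor and with no condition on the design, provided that the noise variance is identifiable.

\subsection{Problem formulation}

Let $\bC$ be the set of matrices $M\in[0,1]^{n\times d}$ for which some permutation $\pi^*$ of $[n]$ satisfies
\[
M_{ij}\le M_{i'j}\qquad\text{for all $j\in[d]$, whenever }\pi^*(i)<\pi^*(i').
\]
Given a \emph{design} $x_1,\dots,x_N\in[n]\times[d]$, we observe
\[
y_t=M_{x_t}+\xi_t,\qquad t=1,\dots,N,
\]
where $\E e^{u\xi_t}\le e^{u^2/2}$ for all $u\in\mathbb R$. Positions may be repeated, and they may depend on $M$ in any way. We work under the following condition.

\medskip\noindent\textbf{Condition (V).} Each $y_t$ comes with a number $\hat v_t$. The pairs $(y_t,\hat v_t)$ are independent, $\E e^{|\hat v_t|/4}\le2$, and $|\E\hat v_t-\Var\xi_t|\le1/N$.
\medskip

This holds if the variances are known. It also holds for unknown heteroskedastic noise if $y_t$ is the mean of two i.i.d.\ $1$-subGaussian measurements $y_t',y_t''$, with $\hat v_t=(y_t'-y_t'')^2/4$. An unknown constant variance is covered by Corollary~\ref{cor:variance}.

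In the \emph{random design} model, the $x_t$ are i.i.d.\ from an unknown distribution $\cD$, and the above assumptions hold conditionally on them. The losses in the two models are
\[
\|\hat M-M\|_x^2=\frac1N\sum_{t=1}^N(\hat M_{x_t}-M_{x_t})^2,\qquad
\|\hat M-M\|_\cD^2=\sum_{i,j}\cD(i,j)(\hat M_{ij}-M_{ij})^2 .
\]
The weighting is necessary, since consistency in the unweighted Frobenius norm is impossible for many designs \cite{PMMWC}. Our target rate is
\[
\cR=\cR(n,d,N)=\frac nN+\Big(\frac dN\Big)^{2/3}.
\]

\subsection{Past results and our contributions}

For a fully observed matrix, the minimax rate $\cR$ was identified in \cite{FMR}. Pilliat, Carpentier and Verzelen \cite{PCV2} attained it in polynomial time when $\cD$ is uniform. In that case their result is stronger than ours: it loses only logarithms, does not need Condition (V), and also controls a permutation loss.

For a general $\cD$, the efficient guarantees that we know of come from matrix completion. Every $M\in\bC$ is an average of threshold matrices, so its max-norm is $O(\log n)$ by \eqref{eq:factor} below. Max-norm constrained least squares \cite{SS,CZ} and online matrix prediction \cite{HKS} then give the risk $\sqrt{(n+d)/N}$, up to logarithms. Faster rates such as those of \cite{Klopp} require all sampling probabilities to be bounded from below.

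We close the gap between $\sqrt{(n+d)/N}$ and $\cR$; see Table~\ref{tab}. For square matrices, the sample size needed for a risk $\alpha$ drops from about $n/\alpha^2$ to about $n/\alpha^{3/2}$. Our estimator belongs to $\bC$, so it comes with a ranking of the rows.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Model & Minimax rate & Earlier poly.\ time & This paper\\ \hline
Isotonic & $n/N+(d/N)^{2/3}$ & $\sqrt{(n+d)/N}$ & $n/N+(d/N)^{2/3}$\\ \hline
SST, two games per pair & $(n/N)^{2/3}$ & $\sqrt{n/N}$ & $(n/N)^{2/3}$\\ \hline
\end{tabular}
\caption{Risks in the worst case over $\cD$, up to factors $N^{o(1)}$, under Condition (V) and in the ranges of Theorem~\ref{th:lower}.}\label{tab}
\end{table}

\subsection{Implication for tournaments and connection to the literature}

An SST matrix is a square matrix $M\in\bC$ with $M_{ij}+M_{ji}=1$. Under uniform sampling the minimax rate is $n/N$ up to logarithms \cite{SBGW,MPW}. The efficient procedures of \cite{MPW,LM,PCV2} miss it by a polynomial factor, and a computational gap has been conjectured. We do not address this conjecture. We show that in the worst case over sampling distributions the rate becomes $(n/N)^{2/3}$, and that there is then no polynomial gap if each sampled pair plays twice.

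With a single binary outcome per sampled position, the variance has no unbiased estimator. Our method does not cover that case, which remains open for general designs.

\subsection{Overview of our techniques}

The operator norm of a centered isotonic matrix is within logarithmic factors of its Frobenius norm \cite{PCV1}. In \cite{PCV1,PCV2}, this allows a spectral step to remove a polylogarithmic fraction of the squared error, and the step is iterated. We use a contraction of the same kind. We apply it on the level sets of the current estimate, as in \cite{GHKRS}, because the residual is again isotonic there.

On a general design the comparison between the two norms is false: the residual may sit on a sparse part of the design and be invisible in operator norm. Our main result on the structure of the problem, Proposition~\ref{prop:structure}, is an alternative. Either the comparison holds in a weighted form, or the squared residual is visibly nonuniform for one test in a short, computable list. In the second case we refine the partition of the design by multiplicative weights, as in \cite{TTV}, and try again.

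There are two families of tests. The first comes from a spectral filter with a Schatten-norm potential, a device from robust statistics \cite{JLT,DKPP}. The second consists of monomials in the leading eigenvectors of the design. To prove that they suffice, we enclose a sparse threshold set in a small randomized set, in the spirit of graph containers \cite{KW}. We then approximate the latter by a polynomial, using a different precision for each factor. The list of monomials is short thanks to the graph decomposition of Section~\ref{sec:decomp}.

\subsection{Notation}

Graphs are simple, have no isolated vertex, and are identified with their edge sets. For a graph $H$, we write $V(H)$ for its vertex set, $\delta(H)$ for its minimum degree, and $\sz(H)=|H|/\delta(H)$. Let $\mu$ be the uniform distribution on the edges, $\nu(v)=\deg(v)/(2|H|)$, and $P$ the transition matrix of the simple random walk. Integrals are written $\mu(f)$ or $\nu(f)$. We fix an orthonormal basis $(u_b)$ of $L^2(\nu)$ with $Pu_b=\gamma_bu_b$. The span of $\{u_b:|\gamma_b|>\lambda\}$ is $E_\lambda$, and $\Pi_\lambda$ is the orthogonal projection onto it. In a bipartite graph, an edge is written $e=(i,j)$ with $i$ on the left.

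The letters $c,C$ denote positive numerical constants. We count an eigendecomposition or a semidefinite program of polynomial size as a polynomial-time operation, and we ignore rounding errors.

\section{Results}

We first state the statistical limits, and then the matching polynomial-time guarantees.

\subsection{Minimax lower bound}

\begin{theorem}\label{th:lower}
\emph{(i)} If the noise is standard Gaussian and $n\vee d\le N\le n^3d$, then
\[
\inf_{\hat M}\sup_{\cD}\sup_{M\in\bC}\E\|\hat M-M\|_\cD^2\ge c\,\cR .
\]
\emph{(ii)} If each sampled pair plays two independent games and $n\le N\le\lfloor n/2\rfloor^4$, then
\[
\inf_{\hat M}\sup_{\cD}\sup_{M\ \mathrm{SST}}\E\|\hat M-M\|_\cD^2\ge c\,(n/N)^{2/3}.
\]
\end{theorem}

Part (i) is essentially known \cite{FMR,PCV2}, and we include its short proof for completeness. For $N>n^3d$, entrywise averages already have a risk of order $nd/N\le\cR$.

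\subsection{Optimal estimation on a fixed design}

\begin{theorem}\label{th:main}
For every $\eta>0$, there exist $N_0(\eta)$ and a randomized polynomial-time estimator $\hat M$ with values in $\bC$ such that the following holds. For all $n,d$, all $N\ge N_0(\eta)$, every design and every $M\in\bC$, under Condition \emph{(V)},
\[
\|\hat M-M\|_x^2\le N^{\eta}\,\cR(n,d,N)
\]
with probability at least $1-N^{-2}$.
\end{theorem}

For $N\ge N_0(\eta)$, the exponent of the running time does not depend on $\eta$. Letting $\eta$ decrease slowly with $N$ therefore gives a single polynomial-time estimator with loss $N^{o(1)}\cR$. The threshold $N_0(\eta)$ is very large, and the procedure is not meant for practical use.

\subsection{Unknown sampling distribution and unknown variance}

\begin{corollary}\label{cor:random}
In the random design model under Condition \emph{(V)}, for every $\eta>0$ there is a polynomial-time estimator, not depending on $\cD$, such that for $N\ge N_0(\eta)$,
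\[
\sup_\cD\sup_{M\in\bC}\E\|\hat M-M\|_\cD^2\le N^\eta\,\cR(n,d,N).
\]
\end{corollary}

\begin{corollary}\label{cor:variance}
Suppose that only the $y_t$ are observed, and that the $\xi_t$ are independent with a common unknown variance. Then Theorem~\ref{th:main}, with probability $1-2N^{-2}$, and Corollary~\ref{cor:random} remain true.
\end{corollary}

\subsection{Polynomial-time estimation in the SST model}

SST matrices belong to $\bC$, and two games per sampled pair give Condition (V). Combining Corollary~\ref{cor:random} with Theorem~\ref{th:lower}(ii) yields the following.

\begin{corollary}
Suppose that $N$ pairs are drawn from an unknown distribution and that each plays twice. For $n\le N\le\lfloor n/2\rfloor^4$, the distribution-free minimax risk over SST matrices is $(n/N)^{2/3}N^{o(1)}$, and a polynomial-time estimator attains it.
\end{corollary}

\section{Description of the $\LSR$ procedure}

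We may assume that $n\vee d\le N$, since otherwise $\cR\ge1$ and any element of $\bC$ satisfies Theorem~\ref{th:main}.

\subsection{Tuning parameters and tame graphs}

Fix $\varepsilon\le\min(\eta/11,1/20)$ such that $1/\varepsilon$ is an integer. From now on $N$ is large in terms of $\varepsilon$, and $o(1)$ terms depend only on $\varepsilon$ and $N$. Set
\begin{gather*}
a=\lceil3\varepsilon^{-1}\log\log(2N)\rceil,\qquad k=48/\varepsilon,\qquad D=k^2+k,\qquad \ell=2\lceil\log_2(2N)\rceil,\\
\lambda_r=2^{-(15a)^{r+1}}\quad(1\le r\le D+1),\qquad\kappa=\lambda_{D+1},\qquad\theta=\kappa/\log^4N,\\
\tau=\theta/40,\qquad J=\lceil\tau^{-2}\log N\rceil,\qquad q=N^{-3\varepsilon},\qquad\Gamma=q^{-1}\log^2N,
\end{gather*}
and let $\Lambda=\{2^{-s}:1\le s\le\lceil2\log_2N\rceil\}$. Two facts are used throughout. First, $1/\kappa$, $1/\theta$ and $J$ are $N^{o(1)}$, because their logarithms are polynomial in $\log\log N$. Second, $\lambda_1$ is smaller than any fixed power of $1/\log N$.

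We call a graph $H$ \emph{tame} if
\[
\sum_b\gamma_b^{2a}u_b(v)^2\le 3\cdot512^{1/\varepsilon}\qquad\text{for all }v\in V(H).
\]
The right-hand side is at most $2^a$ for large $N$. Hence a tame graph satisfies, for $\lambda\le1/2$,
\begin{equation}\label{eq:tame}
\dim E_\lambda\le\lambda^{-3a},\qquad\|u_b\|_\infty^2\le\lambda^{-3a}\quad\text{if }|\gamma_b|>\lambda .
\end{equation}

\subsection{Description of the subsampling}

Let $h=1/\lceil(N/d)^{1/3}\rceil$, $\bG=\{0,h,2h,\dots,1\}$ and $n'=n+d|\bG|$. Then
\begin{equation}\label{eq:nprime}
Nh^2\le n'\le3N\cR .
\end{equation}
Let $m_e$ be the number of observations of the entry $e$. For each power of two $m$, let $G_m=\{e:m\le m_e<2m\}$, so that $|G_m|\le N/m$. We build a preliminary estimate $\tilde M_e\in\bG$ on each $G_m$ separately. If $m\ge h^{-2}$, then $\tilde M_e$ is the point of $\bG$ nearest to the mean of the observations of $e$.

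Suppose now that $m<h^{-2}$, and put $\sigma=m^{-1/2}\log N$. If $m=1$, let $I_e=[0,1]$. Otherwise, average $m/2$ observations of $e$ and project the result on $[0,1]$. Let $I_e$ be the smallest interval with endpoints in $\bG$ that contains all points of $[0,1]$ within $\sigma/4$ of this value. In both cases $I_e$ has length at most $\sigma$.

From $m'=\max(1,m/2)$ other observations of $e$, form $\bar y_e=\frac1{m'}\sum y_t$ and $\bar v_e=\frac1{m'^2}\sum\hat v_t$. For a current estimate $\tilde M_e\in I_e$, define the residual and two statistics,
\[
R_e=\frac{M_e-\tilde M_e}\sigma,\qquad\hat R_e=\frac{\bar y_e-\tilde M_e}\sigma,\qquad\hat Q_e=\hat R_e^2-\frac{\bar v_e}{\sigma^2}.
\]
They estimate $R_e$ and $R_e^2$. We refer to sums of $R_e^2$ as \emph{energies}.

The procedure maintains a set $U\subset G_m$ of \emph{unopened} entries, whose data $(\bar y_e,\bar v_e)$ it has not read. A \emph{query} is a family $(A_e)$ of symmetric matrices of a common order at most $2N$, with $A_e=0$ wherever it is not specified. To answer a collection of queries, we draw a \emph{batch} containing each $e\in U$ independently with probability $q$. We return
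\[
q^{-1}\sum_{e\in\text{batch}}\hat Q_eA_e\quad\text{(energy query)}\qquad\text{or}\qquad q^{-1}\sum_{e\in\text{batch}}\hat R_eA_e\quad\text{(residual query)},
\]
and we remove the batch from $U$.

\subsection{The main loop}

\noindent\textbf{Algorithm 1: level-set refinement, $\LSR(G_m)$.}
\begin{enumerate}
\item Set $U=G_m$, and let $\tilde M_e$ be the left endpoint of $I_e$.
\item Repeat $T=\lceil2N^{2\varepsilon}\log N\rceil$ times:
\begin{enumerate}
\item Form the bipartite graph $G$ in which each entry $e\in U$ joins its row to the pair (column of $e$, $\tilde M_e$).
\item Compute $Z=\EGF(G)\in\mathbb R^G$ by Algorithm 2. This opens some entries.
\item For $e\in G$, replace $\tilde M_e$ by the point of $I_e\cap\bG$ nearest to $\tilde M_e+\sigma Z_e$.
\end{enumerate}
\item Return $(\tilde M_e)_{e\in U}$.
\end{enumerate}

The graph $G$ has at most $n'$ vertices. Since $\tilde M$ is constant on the edges at a right vertex, the residual is \emph{isotonic on $G$}: at each right vertex $j$, the value $R_{ij}$ is nondecreasing in $\pi^*(i)$.

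We run Algorithm 1 a total of $\lceil6\log_2N\rceil$ times, on the same data but with independent batches. Each entry takes its value $\tilde M_e$ from the first run that leaves it unopened, or the value $0$ if there is none.

\subsection{Description of the updating procedure}\label{sec:update}

We first attach to a tame subgraph $H\subset G$ a list of \emph{tests} $f:H\to[-1,1]$ and a \emph{local fit}.

\paragraph{Monomial tests.} These are the functions
\[
(i,j)\mapsto\pm\prod_{r=1}^{D'}\frac{u_{b_r}(v_r)}{\|u_{b_r}\|_\infty},\qquad D'\le D,\quad|\gamma_{b_r}|>\lambda_D,
\]
where each $v_r$ stands either for the left endpoint $i$ or for the right endpoint $j$. By \eqref{eq:tame} there are $N^{o(1)}$ of them.

\paragraph{Filter tests.} For each $\lambda\in\Lambda$, let
\[
\Phi(v)=(u_b(v))_{|\gamma_b|>\lambda},\qquad A_{ij}=\tfrac12\big(\Phi(i)\Phi(i)^\top+\Phi(j)\Phi(j)^\top\big),\qquad\beta=2\Gamma\sz(H)/\lambda .
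\]
Start from $F_1=H$. For $s=1,\dots,\ell^2$, let $\hat\Sigma_s$ be the answer to the energy query $(A_e)_{e\in F_s}$, and set
\[
B_s=\hat\Sigma_s+\beta I,\qquad w_s(e)=\frac{\tr(B_s^\ell A_e)}{\tr(B_s^\ell)},\qquad F_{s+1}=\{e\in F_s:\theta w_s(e)\le1\},
\]
with $w_s=0$ if $B_s=0$. Since $\ell$ is even, $w_s\ge0$. Add the test $\min(\theta w_s,1)$ to the list.

\paragraph{Local fit.} Let $\cK_H$ be the set of functions on $H$ of the form $X_{ij}=\langle\mathbf a_i,\mathbf b_j\rangle$, where the Euclidean vectors $\mathbf a_i,\mathbf b_j$ satisfy
\[
\mu(|\mathbf a_i|^2)\le1,\qquad\mu(|\mathbf b_j|^2)\le1,\qquad\mu(X^2)\le1 .
\]
This is a weighted trace-norm ball \cite{FSSS} intersected with a Euclidean ball. Ask the residual query $A_{ij}=(\mathbf e_i\mathbf e_j^\top+\mathbf e_j\mathbf e_i^\top)/\sqrt{\deg(i)\deg(j)}$, where $(\mathbf e_v)$ is the standard basis of $\mathbb R^{V(H)}$. With the corresponding batch, solve the semidefinite program
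\[
\hat c_H=\max_{X\in\cK_H}\ \frac1{q\sqrt{|H|}}\sum_{e\in H\cap\text{batch}}\hat R_eX_e .
\]
If $\hat X$ is a maximizer, the local fit is $\hat c_H\hat X/\sqrt{|H|}$.

\medskip\noindent\textbf{Algorithm 2: energy-guided fit, $\EGF(G)$.}
\begin{enumerate}
\item Set $z_e=0$ for all $e\in G$.
\item Perform $J$ rounds of the following steps.
\begin{enumerate}
\item Split $G$ according to the value of $\lfloor z_e/\tau\rfloor$. Partition each part into tame \emph{pieces} by Proposition~\ref{prop:decomp}.
\item Compute the tests and the local fit of each piece. The local fits together form the \emph{fit of the round}, an element of $\mathbb R^G$.
\item For each piece $H$ and each of its tests $f$, ask the scalar energy query $(f(e)-\mu(f))_{e\in H}$. Let $f_H$ be a test with the largest answer.
\item For each piece $H$ and each $e\in H$, add $\tau(f_H(e)-\mu(f_H))$ to $z_e$.
\end{enumerate}
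\item Return the average $Z$ of the $J$ fits.
\end{enumerate}

During a call, opened entries remain edges of $G$; they only stop contributing to the answers. All pieces and all $\lambda\in\Lambda$ share their batches, so a call uses exactly $J(\ell^2+2)=N^{o(1)}$ batches.

\subsection{Toy example illustrating Algorithm 2}

This example is not used in the proofs. Take $n$ vertices on each side, let $A$ and $B$ be halves of the two sides, and let $R=\one_{A\times B}$. Suppose that the design is random with degree $\Delta'$ inside $A\times B$ and degree $\Delta$ inside the three other blocks, where $1\ll\Delta'\ll\sqrt\Delta$. The energy is of order $n\Delta'\gg n$. Yet the observed signal has operator norm of order $\Delta'$, below the noise level $\sqrt\Delta$.

Here the leading eigenvectors of the design reveal $A$ and $B$, and the energy correlates with a monomial in them. The scores $z_e$ then separate $A\times B$ from the other blocks. On that block alone the noise level is $\sqrt{\Delta'}$, and the local fit succeeds.

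\subsection{Computation of $\hat\pi$ and $\hat M$}

Put $h_l=(l-\frac12)h$ for $1\le l\le1/h$. Build a directed graph whose vertices are the rows $i$ and the pairs $(j,l)$. For each observed entry $e=(i,j)$ and each $l$, add an arc of weight $m_eh|\tilde M_e-h_l|$. It goes from $(j,l)$ to $i$ if $\tilde M_e>h_l$, and in the other direction otherwise.

The \emph{cost} of a linear order on the vertices is the total weight of its backward arcs. On $K$ vertices, the feedback arc set algorithm of \cite{ENSS} finds in polynomial time an order $\prec$ whose cost is within a factor $O(\log K\log\log K)$ of the minimum. We let $\hat\pi$ be the order that $\prec$ induces on the rows, and we set
\[
\hat M_{ij}=h\cdot\#\{l:(j,l)\prec i\}\qquad\text{for all }(i,j)\in[n]\times[d].
\]
The columns of $\hat M$ are nondecreasing along $\hat\pi$, so $\hat M\in\bC$.

\section{Decomposition of a graph into tame pieces}\label{sec:decomp}

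The next result is purely graph-theoretic.

\begin{proposition}\label{prop:decomp}
The edges of any graph with at most $n'$ vertices and at most $N$ edges can be partitioned, in polynomial time, into tame graphs $H$ such that $\sum_H\sz(H)\le n'N^\varepsilon/\varepsilon$.
\end{proposition}

Since $|V(H)|\le2\sz(H)$, the pieces have at most $2n'N^\varepsilon/\varepsilon$ vertices in total. By \eqref{eq:tame}, each has only polylogarithmically many eigenvalues above any constant threshold.

Arora, Barak and Steurer \cite{ABS} partition the vertices into parts with $n^\varepsilon$ eigenvalues close to one. A variant due to Steurer handles small thresholds by discarding most edges; see \cite{HST}. Our proof combines their random-walk argument with a density potential like the one defining Tomon's $\alpha$-maximal graphs \cite{Tomon}. The resulting walk length $a=O(\log\log N)$ matters here, because we lose a factor $\exp(O(a^{D+2}))$.

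\appendix

\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

\subsection{The good event}

By the subGaussian tail bound, with probability $1-N^{-\omega(1)}$ we have $M_e\in I_e$ for every interval. With the same probability, the mean of the observations of each entry is within $m_e^{-1/2}\log N$ of $M_e$ in all classes with $m\ge h^{-2}$. We condition on the observations involved and assume that these events hold. They are independent of the pairs $(\bar y_e,\bar v_e)$. From now on $|R_e|\le1$.

For a call of $\EGF$, let $\cE=\sum_{e\in G}R_e^2$, and let $\mathcal O$ be the energy of the entries opened during the call. Write $\cE_H$ and $\mathcal O_H$ for the same sums restricted to a piece $H$.

\begin{lemma}\label{lem:query}
With probability $1-N^{-\omega(1)}$, the following holds in all calls.
\begin{enumerate}
\item[(a)] The answer to every query is within $\Gamma\|\sum_eA_e^2\|_\op^{1/2}$, in operator norm, of its target. The target is $\sum_{e\in U}R_e^2A_e$ for an energy query and $\sum_{e\in U}R_eA_e$ for a residual query, where $U$ is taken just before the batch.
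\item[(b)] $\mathcal O\le N^{-5\varepsilon/2}\cE+\log^2N$.
\end{enumerate}
\end{lemma}

We work on this event.

\subsection{Regular pieces}

If $\cE_H>0$, let $p$ be the probability distribution $p(e)=R_e^2/\cE_H$ on $H$. Set $\Delta_H(f)=p(f)-\mu(f)$, or $\Delta_H(f)=0$ if $\cE_H=0$. Let $\Delta_H^*\ge0$ be the maximum of $\Delta_H$ over the tests of $H$. We call $H$ \emph{regular} if
\begin{equation}\label{eq:regular}
\cE_H\ge8\ell\,\Gamma\sz(H)/\kappa,\qquad\mathcal O_H\le\theta\cE_H,\qquad\Delta_H^*\le\theta .
\end{equation}
For a measure $p'$ on $H$, define its \emph{vertex density} by
\[
\rho(v)=\frac{p'(\text{edges at }v)}{\mu(\text{edges at }v)} .
\]

\begin{lemma}\label{lem:filter}
If $H$ is regular, there is a measure $0\le p'\le p$ of mass at least $1-\kappa$ such that
\begin{align}
\nu(\rho f^2)&\le(5+\kappa/\lambda)\,\nu(f^2)&&\text{for all $\lambda\in\Lambda$ and $f\in E_\lambda$},\label{eq:flat}\\
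|p'(f)-\mu(f)|&\le2\kappa&&\text{for all monomial tests $f$}.\label{eq:mono}
\end{align}
\end{lemma}

The next proposition is the only step in the analysis of $\EGF$ that uses the shape constraint.

\begin{proposition}\label{prop:structure}
Let $H$ be a tame bipartite graph with at most $N$ edges, and let $R\ne0$ be isotonic on $H$. Suppose that a measure $0\le p'\le p$ of mass at least $1-\kappa$ satisfies \eqref{eq:flat} and \eqref{eq:mono}. Then $c_H^*:=\sqrt{|H|}\max_{X\in\cK_H}\mu(RX)$ satisfies
\[
(c_H^*)^2\ge\frac{N^{-\varepsilon}}{\log^3N}\,\cE_H .
\]
\end{proposition}

\subsection{Contraction of the energy}

\begin{proposition}\label{prop:contraction}
Each call of $\EGF$ returns $Z$ with $\|R-Z\|_2^2\le(1-N^{-2\varepsilon})\cE+N^{8\varepsilon}n'$.
\end{proposition}

\begin{proof}
Since $|z_e|\le2\tau J$, Step (a) creates at most $4J+1$ parts. By Proposition~\ref{prop:decomp}, in every round
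\[
\sum_H\sz(H)\le\bar s:=(4J+1)n'N^\varepsilon/\varepsilon=N^{\varepsilon+o(1)}n'.
\]

\noindent\textbf{Step 1: the gain of one round.} The residual query of $H$ satisfies $\|\sum A_e^2\|_\op\le1/\delta(H)$. For any reals $(\zeta_e)$ and any $X\in\cK_H$,
\[
\Big|\sum_e\zeta_eX_e\Big|\le\Big\|\sum_e\zeta_eA_e\Big\|_\op\Big(\sum_i\deg(i)|\mathbf a_i|^2\Big)^{1/2}\Big(\sum_j\deg(j)|\mathbf b_j|^2\Big)^{1/2}\le|H|\,\Big\|\sum_e\zeta_eA_e\Big\|_\op .
\]
Apply Lemma~\ref{lem:query}(a) to the unopened entries and the Cauchy--Schwarz inequality to the opened ones. Uniformly on $\cK_H$, the objective defining $\hat c_H$ is then within
\[
\mathrm{err}_H=\Gamma\sqrt{\sz(H)}+\sqrt{\mathcal O_H}
\]
of $\sqrt{|H|}\,\mu(RX)$. As $\hat c_H\ge0$ and $\mu(\hat X^2)\le1$, subtracting the local fit from $R$ decreases $\cE_H$ by at least
\[
2\hat c_H(\hat c_H-\mathrm{err}_H)-\hat c_H^2\ge\tfrac12\hat c_H^2-2\,\mathrm{err}_H^2\ge\tfrac14(c_H^*)^2-3\,\mathrm{err}_H^2 .
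\]
The last step uses $0\le c_H^*\le\hat c_H+\mathrm{err}_H$. Summing over the pieces and averaging over the rounds, we get by convexity
\begin{equation}\label{eq:gain}
\|R-Z\|_2^2\le\cE-\frac1{4J}\sum_{\text{rounds}}\sum_H(c_H^*)^2+6\Gamma^2\bar s+6\,\mathcal O .
\end{equation}
Here $\Gamma^2\bar s=N^{7\varepsilon+o(1)}n'$ and $\mathcal O\le\cE$. This proves the proposition if $\cE\le N^{5\varepsilon}n'$. Assume from now on that $\cE>N^{5\varepsilon}n'$. Then
\begin{equation}\label{eq:small}
\mathcal O\le2N^{-5\varepsilon/2}\cE,\qquad\Gamma\bar s\le N^{-\varepsilon+o(1)}\cE .
\end{equation}

\noindent\textbf{Step 2: a round with small advantages.} On a piece $H$, the function $g=f_H-\mu(f_H)$ sums to zero and satisfies $|g|\le2$. The numbers $\exp(z_e)$, $e\in H$, are within a factor $\exp(\tau)\le1+2\tau$ of each other. Hence
\[
\sum_{e\in H}\exp(z_e+\tau g_e)\le\sum_{e\in H}\exp(z_e)(1+\tau g_e+4\tau^2)\le(1+8\tau^2)\sum_{e\in H}\exp(z_e).
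\]
After $J$ rounds, $\max_ez_e\le\log N+8\tau^2J\le9\tau^2J$. On the other hand,
\[
\sum_eR_e^2z_e=\tau\sum_{\text{rounds}}\sum_H\cE_H\Delta_H(f_H).
\]
So in some round $\sum_H\cE_H\Delta_H(f_H)\le9\tau\cE$. We fix this round.

Each side of a piece has at least $\delta(H)$ vertices, so $|H|\ge\delta(H)^2$ and $\sqrt{|H|}\le\sz(H)$. The answer to the query for a test $f$ is therefore within $\Gamma\sz(H)+2\mathcal O_H$ of $\cE_H\Delta_H(f)$. By the choice of $f_H$ and \eqref{eq:small},
\[
\sum_H\cE_H\Delta_H^*\le9\tau\cE+2\Gamma\bar s+4\,\mathcal O\le10\tau\cE=\theta\cE/4 .
\]

\noindent\textbf{Step 3: conclusion.} In this round, the pieces violating the third condition of \eqref{eq:regular} carry an energy at most $\cE/4$. Those violating one of the first two carry at most $8\ell\Gamma\bar s/\kappa+\mathcal O/\theta=o(\cE)$. So the regular pieces carry at least $\cE/2$. Lemma~\ref{lem:filter} and Proposition~\ref{prop:structure} give $\sum_H(c_H^*)^2\ge N^{-\varepsilon}\cE/(2\log^3N)$. We insert this bound and \eqref{eq:small} in \eqref{eq:gain}, and use $J=N^{o(1)}$.
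\end{proof}

\subsection{End of the proof}

Since $M_e\in I_e$, the rounding in Algorithm 1 increases each $|R_e-Z_e|$ by at most $h/\sigma$. Moreover $|G_m|h^2/\sigma^2\le Nh^2\le n'$. The energy $\cE'$ at the next iteration thus satisfies
\[
\cE'\le(1+\tfrac12N^{-2\varepsilon})\|R-Z\|_2^2+(1+2N^{2\varepsilon})n'\le(1-\tfrac12N^{-2\varepsilon})\cE+2N^{8\varepsilon}n'.
\]
The initial energy is at most $N$, so the final one is at most $5N^{10\varepsilon}n'$. As $m_e\sigma^2\le2\log^2N$, each run ends with
\[
\sum_{e\in U}m_e(\tilde M_e-M_e)^2\le10N^{10\varepsilon}n'\log^2N .
\]
A run opens a given entry with probability at most $qTJ(\ell^2+2)\le1/2$. With probability at least $1-N^{-5}$, every entry is therefore left unopened by some run. In the classes with $m\ge h^{-2}$ we have $|\tilde M_e-M_e|\le2h\log N$. Summing over the $O(\log^2N)$ runs and classes, and using \eqref{eq:nprime}, we obtain
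\[
\|\tilde M-M\|_x^2\le N^{10\varepsilon+o(1)}\cR .
\]
Theorem~\ref{th:main} now follows from the next lemma, because $h^2\le\cR$ and $11\varepsilon\le\eta$. \qed

\begin{lemma}\label{lem:fas}
$\|\hat M-M\|_x^2\le C\log^2N\,\big(\|\tilde M-M\|_x^2+h^2\big)$.
\end{lemma}

\section{Proofs of the lemmas of Appendix~\ref{sec:main}}

\begin{proof}[Proof of Lemma~\ref{lem:query}]
We use Theorem 6.2 of \cite{Tropp}. Let $X_e$ be independent centered symmetric matrices of order $r$ with $\E X_e^s\preceq\frac{s!}2b^{s-2}W_e^2$ for all integers $s\ge2$. Then
\[
\Pb\Big(\lambda_{\max}\Big(\sum X_e\Big)\ge x\Big)\le r\exp\Big(-\frac{x^2}{2\|\sum W_e^2\|_\op+2bx}\Big).
\]
Fix a run and condition on its history before a batch. This fixes $U$, $R$ and the queries. The pairs $(\bar y_e,\bar v_e)_{e\in U}$ have not been read in this run, so they keep their joint law.

Since $|R_e|\le1$ and $m'\sigma^2\ge1$, the variables $\hat R_e$ and $\hat Q_e$ have subexponential norm at most $C$. Also $\E\hat R_e=R_e$ and $|\E\hat Q_e-R_e^2|\le1/N$. Let $\zeta_e=q^{-1}\one\{e\in\text{batch}\}\hat Q_e-\E\hat Q_e$, so that $\E|\zeta_e|^s\le s!(C/q)^s$.

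Write $\alpha=\|\sum A_e^2\|_\op^{1/2}$, which bounds every $\|A_e\|_\op$. The inequality applies to $X_e=\pm\zeta_eA_e$ with $b=C\alpha/q$ and $W_e=2CA_e/q$. It gives $\|\sum\zeta_eA_e\|_\op\le\Gamma\alpha/2$, except with probability $4N\exp(-c\log^2N)$. The bias adds at most $\alpha$. Residual queries are treated in the same way. There are polynomially many queries, so (a) follows by a union bound.

Given the history before a call, the entries of $G$ are opened during the call independently, each with probability at most $N^{-3\varepsilon+o(1)}$. Since $R_e^2\le1$, Bernstein's inequality gives $\mathcal O\le2\E\mathcal O+\log^2N$, except with probability $\exp(-c\log^2N)$. This proves (b).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:filter}]
Fix $\lambda\in\Lambda$ and use the notation of the filter. Orthonormality gives $\mu(A_e)=I$, so $\mu(w_s)\le1$. As $\Delta^*_H\le\theta$, we get $p(\min(\theta w_s,1))\le2\theta$. Consequently,
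\begin{equation}\label{eq:pass}
p(\theta w_s>1)\le2\theta,\qquad p\big(w_s\one\{\theta w_s\le1\}\big)\le2 .
\end{equation}
Let $p'$ be the restriction of $p$ to the edges that survive all the filters and are unopened at the end of the call. There are at most $\ell^3$ filter tests, so the lost mass is at most $\theta+2\theta\ell^3\le\kappa$. The monomial tests come with both signs, and \eqref{eq:mono} follows.

We turn to \eqref{eq:flat}. For every vertex $v$,
\[
|\Phi(v)|^2\le\lambda^{-2}\sum_b\gamma_b^2u_b(v)^2=\lambda^{-2}\sum_{v'}\frac{P(v,v')^2}{\nu(v')}\le\frac{2|H|}{\lambda^2\delta(H)^2}.
\]
Hence $\|\sum_{e\in H}A_e^2\|_\op\le|H|\max_v|\Phi(v)|^2\le2\sz(H)^2/\lambda^2$.

Let $\Sigma_s$ be the sum of $R_e^2A_e$ over the edges of $F_s$ that are unopened when $F_s$ is formed. Lemma~\ref{lem:query}(a) gives
\[
0\preceq\Sigma_{s+1}\preceq\Sigma_s\preceq B_s\preceq\Sigma_s+2\beta I .
\]
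If $0\preceq\Sigma\preceq B$, then $\tr\Sigma^{\ell+1}\le\tr(B^\ell\Sigma)$. Indeed, a unit eigenvector $\mathbf u$ of $\Sigma$ with eigenvalue $\gamma$ satisfies $\mathbf u^\top B^\ell\mathbf u\ge(\mathbf u^\top B\mathbf u)^\ell\ge\gamma^\ell$ by Jensen's inequality.

Let $x_s$ be the Schatten norm of order $\ell+1$ of $\Sigma_s$. The matrices have order at most $2N\le2^{\ell+1}$. By \eqref{eq:pass} and H\"older's inequality,
\[
x_{s+1}^{\ell+1}\le\tr(B_s^\ell\Sigma_{s+1})\le2\cE_H\tr B_s^\ell\le4\cE_H(x_s+4\beta)^\ell .
\]
The inequality of arithmetic and geometric means yields
\[
x_{s+1}-x_*\le\frac\ell{\ell+1}(x_s-x_*),\qquad x_*=4\cE_H+4\ell\beta .
\]
Since $|\Phi(v)|^2\le1/\nu(v)\le2N$, we have $x_1\le\tr\Sigma_1\le2N\cE_H$. After $\ell^2$ steps, by the first condition of \eqref{eq:regular},
\[
\|\Sigma_{\ell^2+1}\|_\op\le5\cE_H+4\ell\beta\le(5+\kappa/\lambda)\cE_H .
\]
Finally, $f=\langle\mathbf c,\Phi\rangle$ satisfies $\nu(f^2)=|\mathbf c|^2$ and $\nu(\rho f^2)=p'(\mathbf c^\top A_e\mathbf c)\le\mathbf c^\top\Sigma_{\ell^2+1}\mathbf c/\cE_H$.
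\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fas}]
Suppose that $|\hat M_e-\tilde M_e|=bh$. Then at least $b$ arcs of the entry $e$ are backward and have their level $h_l$ on the same side of $\tilde M_e$. Their weight is at least $m_eh^2(\frac12+\dots+(b-\frac12))=m_eb^2h^2/2$. So the cost of $\prec$ is at least $\frac N2\|\hat M-\tilde M\|_x^2$.

Let $M^\circ\in\bC$ be $M$ rounded down to $\bG$. Order the rows by $\pi^*$, and insert each $(j,l)$ so that it precedes exactly the rows with $M^\circ_{ij}>h_l$. The backward arcs of $e$ are those with $h_l$ between $\tilde M_e$ and $M^\circ_e$. This order therefore costs exactly $\frac N2\|M^\circ-\tilde M\|_x^2$. Hence $\|\hat M-\tilde M\|_x^2\le C\log^2N\,\|M^\circ-\tilde M\|_x^2$, and the triangle inequality concludes.
\end{proof}

\section{Proof of Proposition~\ref{prop:structure}}

Put $\omega=1+\rho$. We have $\nu(\omega)\le2$ and $\rho\le N$. For a function $F\ge0$ on the vertices, evaluated at either the left or the right endpoint of an edge,
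\begin{equation}\label{eq:endpoint}
\mu(F)+p'(F)\le2\nu(\omega F).
\end{equation}

\medskip\noindent\textbf{Step 1: spectral truncation.}
Let $\lambda\in\{\lambda_1,\dots,\lambda_D\}$, and let $F$ map $V(H)$ to a Euclidean space with $|F|\le\omega$. We claim that
\begin{equation}\label{eq:trunc}
\nu\big(\omega\,|PF-\Pi_\lambda PF|\big)\le26\lambda,
\end{equation}
and that
\begin{equation}\label{eq:coef}
\Pi_\lambda PF=\sum_{|\gamma_b|>\lambda}\mathbf c_bu_b\qquad\text{with}\qquad\sum_b|\mathbf c_b|\,\|u_b\|_\infty\le\lambda^{-7a}.
\end{equation}

For $\lambda'\le\lambda$ with $\lambda'/2\in\Lambda$, let $\Pi'$ project on the eigenfunctions with $\lambda'/2<|\gamma_b|\le\lambda'$. By \eqref{eq:flat}, $\|\omega^{1/2}\Pi'\|_\op^2\le6+2\kappa/\lambda'$. Thus $\|\omega^{1/2}P\Pi'\omega^{1/2}\|_\op\le6\lambda'+2\kappa$. The eigenvalues below all these bands have modulus at most $N^{-2}$ and contribute at most $(N+1)/N^2$. Summing,
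\[
\|\omega^{1/2}P(I-\Pi_\lambda)\omega^{1/2}\|_\op\le12\lambda+2\kappa\ell+2/N\le13\lambda .
\]
Apply this operator to $F/\omega^{1/2}$, coordinate by coordinate. This function has norm at most $\sqrt2$, and the Cauchy--Schwarz inequality gives \eqref{eq:trunc}. Next, $|\mathbf c_b|\le\nu(|F|)\|u_b\|_\infty\le2\|u_b\|_\infty$. By \eqref{eq:tame}, the sum in \eqref{eq:coef} is at most $2\lambda^{-6a}$.

Now take $F=\rho-1$, so that $PF=P\rho-1$. The monomials of degree one in \eqref{eq:mono} give $|\nu(Fu_b)|\le2\kappa\|u_b\|_\infty$ whenever $|\gamma_b|>\lambda_D$. Hence $\|\Pi_{\lambda_D}PF\|_\infty\le2\kappa\lambda_D^{-6a}\le\lambda_D$. Together with \eqref{eq:trunc}, this yields
\begin{equation}\label{eq:Prho}
\nu\big(\omega\,|P\rho-1|\big)\le28\lambda_D,\qquad\mu\big(\rho(i)\rho(j)\big)=\nu(\rho\,P\rho)\le2 .
\end{equation}

\medskip\noindent\textbf{Step 2: a threshold set with a constant share of the energy.}
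Let $W=\mu(R^2)$, so that $p$ has density $R^2/W$ with respect to $\mu$. By \eqref{eq:Prho}, the edges with $R_{ij}^2<W\rho(i)\rho(j)/8$ have $p'$-mass at most $1/4$. By the definition of $\rho$, so do the edges with $\rho(i)<1/4$. The remaining edges have mass at least $1/3$.

Classify them by the sign of $R_{ij}$ and by the integer $0\le l\le1/\varepsilon$ such that $N^{l\varepsilon}\le4\rho(i)<N^{(l+1)\varepsilon}$. There are at most $4/\varepsilon$ classes, so one has mass at least $\varepsilon/12=4/k$. Since $\cK_H$ is symmetric, we may assume that its sign is positive; otherwise we change $R$ into $-R$ and reverse the order of the rows.

For this class, put $\rho_0=N^{l\varepsilon}/4$ and $A=\{i:\rho_0\le\rho(i)<N^\varepsilon\rho_0\}$. Write $s_i\in[n]$ for the rank of row $i$. As $R$ is isotonic on $H$, each right vertex $j$ has a threshold $t_j\in\{0,\dots,n\}$ such that, for $(i,j)\in H$,
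\[
R_{ij}\ge\sqrt{W\rho_0\,\rho(j)/8}\iff s_i>t_j .
\]
The set $S=\{(i,j)\in H:i\in A,\ s_i>t_j\}$ contains the chosen class. Therefore
\begin{equation}\label{eq:S}
p'(S)\ge4/k,\qquad R_{ij}\ge\sqrt{WN^{-\varepsilon}\rho(i)\rho(j)/8}\quad\text{on }S .
\end{equation}
Steps 3 and 4 prove a lower bound on $\Theta:=\mu\big(\rho(i)\rho(j)\one_S\big)$.

\medskip\noindent\textbf{Step 3: a function separating $p'$ from $\mu$ when $\Theta$ is small.}
For a left vertex $i$, define a distribution on its neighbors by $\chi_i(j)=P(i,j)\rho(j)/P\rho(i)$. If $P\rho(i)=0$, let $\chi_i$ be uniform. In both cases,
\begin{equation}\label{eq:chi}
\sum_j|\chi_i(j)-P(i,j)\rho(j)|=|P\rho(i)-1| .
\end{equation}
By \eqref{eq:endpoint} and \eqref{eq:Prho}, the right-hand side has integral $o(1)$ under $\mu+p'$.

Let $\hat s(i)$ be the minimum of $t_{j'}$ over $k^2$ independent draws $j'\sim\chi_i$. Let $\hat t(j)$ be the maximum of $\hat s(i_1),\dots,\hat s(i_k)$, where $i_1,\dots,i_k$ are independent uniform neighbors of $j$. Every occurrence of $\hat s$ uses fresh draws. Define
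\[
\Psi(i,j)=\Pb\big(\hat s(i)>\hat t(j)\big).
\]
Under $\mu$ and given $j$, the vertex $i$ is itself a uniform neighbor of $j$. So $\hat s(i),\hat s(i_1),\dots,\hat s(i_k)$ are i.i.d., and
\[
\mu(\Psi)\le1/(k+1).
\]

For $(i,j)\in S$ we have $s_i>t_j$, and hence
\[
\Psi(i,j)\ge1-\Pb(\hat s(i)<s_i)-\Pb(\hat t(j)>t_j).
\]
For $i\in A$, the event $\hat s(i)<s_i$ requires a draw $j'$ with $(i,j')\in S$. A union bound and \eqref{eq:chi} give
\[
p'\big(\one_A(i)\,\Pb(\hat s(i)<s_i)\big)\le k^2\Theta+o(1).
\]
For the second event, write $\mu_L$ for the left marginal of $\mu$. A union bound and \eqref{eq:chi} give
\begin{align*}
p'\big(\Pb(\hat t(j)>t_j)\big)&\le k\,\mu\big(\rho(j)\,\Pb(\hat s(i)>t_j)\big)\\
&\le k\sum_i\mu_L(i)\sum_j\chi_i(j)\,\Pb(\hat s(i)>t_j)+o(1)\ \le\ \frac k{k^2+1}+o(1).
\end{align*}
In the last step, $t_j$ has to be the strict minimum of $k^2+1$ i.i.d.\ variables. Combining these bounds with \eqref{eq:S},
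\begin{equation}\label{eq:sep}
p'(\Psi)-\mu(\Psi)\ge2/k-k^2\Theta-o(1).
\end{equation}

\medskip\noindent\textbf{Step 4: polynomial approximation of $\Psi$.}
Write integers $x,y\in\{0,\dots,n\}$ with $L=\lceil\log_2(n+1)\rceil$ binary digits. Then $x>y$ if and only if, for some word $\mathsf w$, $x$ begins with $\mathsf w1$ and $y$ begins with $\mathsf w0$. This word is unique. Let $\sqrt L\,\varphi(x)$ be the indicator vector of the words $\mathsf w$ such that $x$ begins with $\mathsf w1$, and define $\sqrt L\,\psi(y)$ likewise with $\mathsf w0$. This gives the classical factorization
\begin{equation}\label{eq:factor}
\one\{x>y\}=L\langle\varphi(x),\psi(y)\rangle,\qquad|\varphi(x)|\le1,\quad|\psi(y)|\le1 .
\end{equation}

The indicator that a minimum of $k^2$ numbers exceeds a maximum of $k$ numbers is a product of $k^3$ such indicators. Taking expectations over the independent draws, we obtain
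\[
\Psi(i,j)=L^{k^3}\,\mathcal B\big(\underbrace{Y(i),\dots,Y(i)}_{k^2},\underbrace{Y'(j),\dots,Y'(j)}_{k}\big),
\]
where
\[
Y(i)=\sum_{j'}\chi_i(j')\,\varphi(t_{j'})^{\otimes k},\qquad Y'(j)=\sum_{i'}P(j,i')\,\E\big[\psi(\hat s(i'))^{\otimes k^2}\big].
\]
The $D$-linear form $\mathcal B$ takes the tensor product of its first $k^2$ arguments and that of its last $k$ arguments, permutes the tensor factors, and returns their inner product. In particular $|\mathcal B(\mathbf z_1,\dots,\mathbf z_D)|\le\prod_r|\mathbf z_r|$. Note that $|Y|\le1$ and $|Y'|\le1$.

Let $F(j)=\rho(j)\varphi(t_j)^{\otimes k}$ on right vertices and $F'(i)=\E[\psi(\hat s(i))^{\otimes k^2}]$ on left vertices, both extended by zero. Then $|F|\le\omega$ and $|F'|\le\omega$. On right vertices $Y'=PF'$. On left vertices $|Y-PF|\le|P\rho-1|$, by \eqref{eq:chi}.

We replace the arguments of $\mathcal B$ one at a time, for $r=1,\dots,D$. The $r$-th argument becomes $\Pi_{\lambda_r}PF(i)$ if $r\le k^2$, and $\Pi_{\lambda_r}PF'(j)$ otherwise. By \eqref{eq:endpoint}, \eqref{eq:trunc} and \eqref{eq:Prho}, this changes that argument by at most $108\lambda_r$ in $L^1(\mu+p')$. At that moment the later arguments have norm at most one. By \eqref{eq:coef}, the product of the norms of the earlier ones is everywhere at most
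\begin{equation}\label{eq:prod}
\prod_{r'<r}\lambda_{r'}^{-7a}\le2^{7a\cdot\frac{15}{14}(15a)^r}=\lambda_r^{-1/2}.
\end{equation}
The total change of $\mathcal B$ in $L^1(\mu+p')$ is thus at most $108D\lambda_1^{1/2}$.

After all replacements, expand by multilinearity. We get a linear combination of monomial tests. By \eqref{eq:coef}, and \eqref{eq:prod} with $r=D+1$, its coefficients have absolute sum at most $\kappa^{-1/2}$. Then \eqref{eq:mono} gives
\[
|p'(\Psi)-\mu(\Psi)|\le L^{k^3}\big(108D\lambda_1^{1/2}+2\kappa^{1/2}\big)=o(1),
\]
because $L=O(\log N)$. Comparing with \eqref{eq:sep}, we conclude that $\Theta\ge k^{-3}$.

\medskip\noindent\textbf{Step 5: conclusion.}
Let $X_{ij}=\sqrt{\rho(i)\rho(j)}\,\one_S(i,j)/(2L)$. By \eqref{eq:factor}, $X_{ij}=\langle\mathbf a_i,\mathbf b_j\rangle$ with
\[
\mathbf a_i=\tfrac12\one_A(i)\sqrt{\rho(i)}\,\varphi(s_i),\qquad\mathbf b_j=\sqrt{\rho(j)}\,\psi(t_j).
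\]
Since $\mu(\rho(i))=\mu(\rho(j))\le1$, and by \eqref{eq:Prho}, $X$ belongs to $\cK_H$. Finally, \eqref{eq:S} gives
\[
\mu(RX)\ge\sqrt{WN^{-\varepsilon}/8}\;\frac\Theta{2L}\ge\frac{\sqrt{WN^{-\varepsilon}/8}}{2Lk^3}.
\]
As $|H|W=\cE_H$, the proposition follows for large $N$. \qed

\section{Proof of Corollaries~\ref{cor:random} and~\ref{cor:variance}}

The estimator takes its values in $\cF=\bC\cap\bG^{n\times d}$. An element of $\cF$ is determined by a permutation and by $d/h$ thresholds in $\{0,\dots,n\}$. Thus $\log|\cF|\le CN\cR\log N$.

\begin{proof}[Proof of Corollary~\ref{cor:random}]
For $F\in\cF$, the variables $(F-M)^2_{x_t}$ are i.i.d.\ in $[0,1]$. The multiplicative Chernoff bound gives
\[
\Pb\big(\|F-M\|_x^2\le\tfrac12\|F-M\|_\cD^2\big)\le\exp\big(-N\|F-M\|_\cD^2/8\big).
\]
By a union bound, with probability at least $1-N^{-2}$, all $F\in\cF$ satisfy $\|F-M\|_\cD^2\le2\|F-M\|_x^2+C\cR\log N$. Apply Theorem~\ref{th:main} with $\eta/2$, conditionally on the design. The loss is at most one, so the failure events contribute $O(N^{-2})$.
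\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:variance}]
The variance lies in $[0,1]$. Run the estimator with $\eta/2$ and $\hat v_t\equiv v$, for each $v\in\{0,1/N,\dots,1\}$. One of these values satisfies Condition (V); call its output $F^\circ$. Return the output $\hat F$ that minimizes $\sum_t(y_t-F_{x_t})^2$.

With probability at least $1-N^{-2}$, all $F\in\cF$ satisfy $|N^{-1}\sum_t\xi_t(F-M)_{x_t}|\le b\|F-M\|_x$, where $b^2=C\cR\log N$. On this event,
\[
\|\hat F-M\|_x^2\le\|F^\circ-M\|_x^2+2b\|\hat F-M\|_x+2b\|F^\circ-M\|_x .
\]
Hence $\|\hat F-M\|_x^2\le3\|F^\circ-M\|_x^2+8b^2$. Since $\hat F\in\cF$, the random design bound follows as above.
\end{proof}

\section{Proof of the minimax lower bound}

Let $\cD$ be uniform on $K$ entries. Suppose that the model contains, for every $\mathbf w\in\{0,1\}^K$, a matrix equal to $M^0_e+b\mathbf w_e$ on these entries. Flipping one bit gives a Kullback--Leibler divergence at most $CNb^2/K$. This holds for Gaussian noise, and for pairs of games with winning probabilities in $[1/2,3/4]$. If $Nb^2\le K$, Assouad's lemma \cite[Theorem 2.12]{Tsybakov} therefore bounds the minimax risk from below by $cb^2$.

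\medskip\noindent\textbf{Part (i).} First take $K=n$, $b=\sqrt{n/N}$, $M_{i1}=b\mathbf w_i$, and all other columns equal to zero. This gives the bound $cn/N$.

Next let $m=\lceil(N/d)^{1/3}\rceil\le n$. Take $M_{ij}=(i-1+\mathbf w_{ij})/m$ for $i\le m$, and $M_{ij}=1$ for $i>m$. Here $K=md$ and $b=1/m$, which gives the bound $c(d/N)^{2/3}$.

\medskip\noindent\textbf{Part (ii).} Let $n_0=\lfloor n/2\rfloor$ and $m=\lceil(N/n_0)^{1/3}\rceil\le n_0$. Take $n_0$ strong players and $n-n_0$ weak ones, each group being numbered by increasing strength. Games within a group are fair. Strong player $i$ beats weak player $j$ with probability
\[
\frac12+\frac14\min\Big(1,\max\Big(0,\frac{i-j+\mathbf w_{ij}}m\Big)\Big),
\]
where $\mathbf w_{ij}=0$ outside the band $0\le i-j<m$. This probability is at least $1/2$, nondecreasing in $i$ and nonincreasing in $j$, so the matrix is SST. The band has $K\ge n_0m/2$ entries and $b=1/(4m)$. Thus $Nb^2\le K$, and the risk is at least $c(n/N)^{2/3}$. \qed

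\section{Proof of Proposition~\ref{prop:decomp}}

A graph with $m\ge1$ edges and at most $r$ vertices has a nonempty subgraph of minimum degree at least $m/r$. We obtain one by repeatedly deleting vertices of smaller degree, and call it a \emph{core}. The \emph{score} of a graph $H$ is $\delta(H)/|H|^\varepsilon$. Norms below are those of $L^2(\nu)$.

\medskip\noindent\textbf{Step 1: the algorithm.}
Let $m$ be the number of edges not yet assigned to a piece, and let $H$ be a core of the graph that they form. For $v\in V(H)$, put $g_s=P^s(\one_v/\nu(v))$. For $0\le s<a$, put
\[
w=\frac{g_s}{\|g_s\|}+\frac{g_{s+1}}{\|g_{s+1}\|}.
\]
Examine all the level sets $X=\{w>x\}\neq V(H)$, for all $v$ and $s$. If one of them induces a graph whose core has a score at least that of $H$, replace $H$ by this core and start again. The number of edges decreases at each replacement, so the search stops in polynomial time. We then declare $H$ a piece, remove its edges, and repeat.

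The score never decreases during a search, so the piece satisfies $\delta(H)\ge m^{1-\varepsilon}/n'$. Hence
\[
\sz(H)\le n'|H|\,m^{\varepsilon-1}\le n'\int_{m-|H|}^mx^{\varepsilon-1}dx .
\]
Summing over the pieces gives $\sum_H\sz(H)\le n'N^\varepsilon/\varepsilon$.

\medskip\noindent\textbf{Step 2: expansion of the level sets.}
Let $H$ be a piece and $X$ one of its level sets. Write $\mu[X]$ for the fraction of edges with both ends in $X$, so that $\mu[X]\le\nu(X)$. We have $|X|\le2|H|\nu(X)/\delta(H)$. If $\mu[X]>0$, the core on $X$ therefore has minimum degree at least $\delta(H)\mu[X]/(2\nu(X))$, and it has at most $\nu(X)|H|$ edges. The stopping rule implies
\begin{equation}\label{eq:expand}
\mu[X]\le2\nu(X)^{1+\varepsilon}.
\end{equation}
This also holds trivially if $\mu[X]=0$ or $X=V(H)$.

\medskip\noindent\textbf{Step 3: tameness.}
Fix $v$ and $s<a$. Let $K_s=\|g_s\|^2$ and $\zeta^2=K_{s+1}/K_s\le1$. The functions $g_s$ are nonnegative with $\nu(g_s)=1$, so
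\[
\nu(wPw)\ge2\zeta,\qquad\nu(w^2)\le4,\qquad\nu(w)\le2K_{s+1}^{-1/2}.
\]
Let $w_-\le w_+$ be the values of $w$ at the two ends of an edge. Then $\mu(w_-w_+)\ge2\zeta$ and $\mu(w_+^2)\le8$. The Cauchy--Schwarz inequality gives
\[
\frac{\zeta^2}2\le\mu(w_-^2)=\int_0^\infty\mu[\{w>x\}]\,2x\,dx .
\]
Let $x_0=\zeta^2/(4\nu(w))$. The integral over $[0,x_0]$ is at most $\nu(\min(w,x_0)^2)\le x_0\nu(w)=\zeta^2/4$. For $x>x_0$, Markov's inequality gives $\nu(w>x)\le16/(\zeta^2K_{s+1})$. Using \eqref{eq:expand} and $\nu(w^2)\le4$, we obtain
\[
\frac{\zeta^2}4\le8\Big(\frac{16}{\zeta^2K_{s+1}}\Big)^\varepsilon,\qquad\text{and so}\qquad K_{s+1}^{1+2\varepsilon}\le512\,K_s^{1+\varepsilon}.
\]
We iterate from $K_0=1/\nu(v)\le2N$. Since $\frac{1+\varepsilon}{1+2\varepsilon}\le\exp(-\varepsilon/3)$,
\[
\log K_a\le\exp(-\varepsilon a/3)\log(2N)+\varepsilon^{-1}\log512\le1+\varepsilon^{-1}\log512 .
\]
As $K_a=\sum_b\gamma_b^{2a}u_b(v)^2$, the piece is tame. \qed

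\end{document}
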